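\documentclass[leqno]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Co{\mathbb C}
\def\T{\mathbb T}
\def\Tg{\mathbb T_{\operatorname{g}}}
\def\C{\mathcal C}
\def\Pol{\mathcal P}
\def\Gi{\mathcal C^{<\infty}}
\def\Ginf{\mathcal C^{\infty}}
\def\Gom{\mathcal C^{\omega}}
\def\ex{\operatorname{e}}
\def\imag{\mathrm i}
\def\inv{\operatorname{inv}}
\def\der{\partial}
\renewcommand\epsilon{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\preceq{\preccurlyeq}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

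\title{Hardy Fields, Changes of Variable, and Accelero-Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that \'Ecalle's averaged summation of transseries has no extension to the solution of $y(x+1)-y(x)=\ex^{x^2}$ that is compatible with translation and with solving linear differential equations, and that no maximal Hardy field closed under composition contains all averaged sums. We also prove that a maximal Hardy field which is stable under a nontrivial change of variable contains non-analytic germs, and that the field of transseries has no analytic realization respecting composition.
\end{abstract}


\maketitle

\section*{Introduction}

\noindent
A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. Its elements do not oscillate, and the basic problem of the subject is to find out which further operations can be performed without creating oscillation. For algebraic differential equations this is now understood. Aschenbrenner, van den Dries, and van der Hoeven conjectured that maximal Hardy fields have the intermediate value property (IVP) for differential polynomials, took a first step in~\cite{ADHs}, and gave a proof in~\cite{ADHt}. So these fields are elementarily equivalent to the differential field $\T$ of transseries. Moreover, $\T$ is isomorphic to a Hardy field of analytic germs~\cite{AD}.

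Transseries can also be composed, and these results say nothing about composition. Whether composition can be brought in is asked in~\cite{ADHn}, and~\cite{MM} asks whether a maximal Hardy field can even be the Hardy field of an o-minimal structure. The tool proposed in~\cite{ADHn} is \'Ecalle's accelero-summation~\cite{Ec}, which deals with a singularity on the positive axis of the Borel plane by \emph{averaging} over the ways around it. It is conjectured in~\cite{ADHn} that this process, with the organic average, maps the differentially algebraic transseries onto an \emph{analytic} Hardy field and preserves composition. \'Ecalle expected much more, namely that the non-oscillatory operations of analysis never lead out of the accelero-summable transseries; see \cite[p.~148]{Ec}, and also \cite{ADHm, Co}.

We show that both averaging and analyticity have to be given up if one wants a maximal Hardy field, or all of $\T$, to respect composition. The trouble starts with the \emph{shift} $f\mapsto f\circ(x+1)$. Put $\Delta f:=f\circ(x+1)-f$. For real $\omega\ne 0$ the equation
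\begin{equation}\tag{$\mathrm E_\omega$}
u'-\imag\omega u\ =\ \ex^{x^2}
\end{equation}
has a unique solution $\widehat u_\omega$ in $\T[\imag]$. Its Borel transform has one singularity on the positive axis, at $1$, and its two lateral sums are
$$u_\omega^{\pm}(t)\ :=\ \ex^{\imag\omega t}\int_{\pm\imag\infty}^t \ex^{\zeta^2-\imag\omega\zeta}\,d\zeta .$$
An average thus assigns to $\widehat u_\omega$ the sum $\mu u_\omega^+ +(1-\mu)u_\omega^-$, with a weight $\mu$ that does not depend on $\omega$; the organic average has $\mu=1/2$. This is all we use about accelero-summation. Let $\Tg\subseteq\T$ be the field of grid-based transseries.

\begin{theoremA}
Let $\mu\in\Co$ and $u_\omega:=\mu u_\omega^+ +(1-\mu)u_\omega^-$.
\begin{enumerate}
\item[(i)] No $\Co$-linear map from $\Tg[\imag]$ to germs that commutes with differentiation and with the shift sends $\widehat u_{2\pi k}$ to $u_{2\pi k}$ for all integers $k\ne0$.
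\item[(ii)] Let $H$ be maximal among all Hardy fields, or among the smooth ones, or among the analytic ones. If $H$ is closed under the shift, then $u_{2\pi k}\notin H[\imag]$ for infinitely many $k$, and for all but finitely many $k$ if $\mu=1/2$.
\end{enumerate}
\end{theoremA}

\noindent
The proof of (i) only involves a solution of $\Delta Y=\ex^{x^2}$ and linear differential equations with constant coefficients. So these two operations do lead out of the summable transseries, no matter how averaged summation is extended, as long as it stays linear and commutes with differentiation and the shift. Theorem~\ref{weights} shows what is forced instead: at high frequencies the sum must be very close to a lateral sum, on a side that depends on the sign of $\omega$.

\begin{theoremB}
Let $H$ be a maximal Hardy field such that $H\circ s\subseteq H$ for some continuous germ $s\ne x$ tending to $+\infty$. Then $H$ contains a germ that is not analytic. Also, no embedding of the differential field $\T$ over $\R$ into the ring of analytic germs commutes with the shift.
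\end{theoremB}

\noindent
In particular, the Hardy field of an o-minimal structure with analytic cell decomposition is never maximal, and the isomorphism from \cite{AD} cannot be chosen to preserve composition. Part (ii) of Theorem~A depends on an extension theorem for difference equations. Call a Hardy field \emph{$H$-closed} if it contains $\R$, is Liouville closed, and has IVP.

\begin{theoremC}
If $H=H\circ(x+1)$ is an $H$-closed Hardy field and $g\in H$, then $\Delta y=g$ has a solution in a Hardy field extension of $H$. This fails without the assumption that $H$ is $H$-closed, even if $\Delta Y-g$ changes sign on $H$.
\end{theoremC}

\noindent
Thus the Conjecture in \cite{ADHs} becomes false for difference polynomials.

\medskip\noindent
This paper does not decide whether a maximal Hardy field closed under composition exists, nor whether $\T$ has a composition-preserving realization by smooth germs. Theorem~A also does not refute the conjecture from \cite{ADHn}, which concerns only differentially algebraic transseries. It shows that the Hardy field of that conjecture lies in no maximal Hardy field closed under composition. Proposition~\ref{termwise} exhibits a related difficulty within the differentially algebraic transseries.

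\medskip\noindent
Several ideas below come from earlier work. Boshernitzan~\cite{B87} showed that each solution of $y''+y=\ex^{x^2}$ lies in a Hardy field, and \cite{ADHn} uses this to hide a term $\sin x$ which composition then uncovers. The counterexample in Theorem~C is built in the same way. Hardy fields generated by solutions of difference equations appear in~\cite{B86}. Proposition~\ref{ostrowski} is an asymptotic version of the difference analogue of Ostrowski's theorem, for which see \cite{Ka, HS}. \'Ecalle's cohesive functions~\cite{Ec} show that non-analytic functions occur naturally in this subject. The closest result to Theorem~B that we know is \cite[Corollary~8.4]{CKP}: analytic Abel functions of $\ex^x-b$ and $\ex^x-c$ with $b\ne c$ are not definable in one o-minimal structure. The sign rule of Theorem~\ref{weights} resembles the signs attached to error functions in Zwegers' work on Mordell integrals~\cite{Zw}.

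\subsection*{Notations and terminology}
The letters $m$, $n$ denote elements of $\N=\{0,1,\dots\}$. We write $\C$ for the ring of germs at $+\infty$ of continuous real functions, $x$ for the germ of the identity, and $\Gi$ for the differential ring of germs that are eventually $n$ times continuously differentiable, for each $n$. Its subrings $\Ginf$ and $\Gom$ consist of the germs of smooth and of analytic functions. We use the same symbol for a germ and a representative. As usual, $f\preceq g$ means $f=O(g)$, and $f\prec g$ means that $g$ is a unit and $f/g\to0$. The ring of polynomially bounded germs is
$$\Pol\ :=\ \{f\in\C:\ f\preceq x^n\text{ for some }n\}.$$
A \emph{Hausdorff field} is a subfield of $\C$, ordered by eventual comparison, and a \emph{Hardy field} is a differential subfield of $\Gi$. A germ is \emph{$H$-hardian} if it lies in a Hardy field extension of $H$. Without qualification, \emph{maximal} means maximal among all Hardy fields; \emph{$\Ginf$-maximal} and \emph{$\Gom$-maximal} refer to the Hardy fields contained in $\Ginf$ and $\Gom$. A set $F\subseteq\C$ is \emph{shift-invariant} if $F\circ(x+1)=F$. For a germ $s\to+\infty$ we let $s_n$ be its $n$th iterate, with $s_0=x$, and $s^{\inv}$ its compositional inverse, if it exists. For $\T$ and $\Tg$, see \cite[Appendix~A]{ADH} and \cite{JvdH}.

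\section{Preliminaries on Hardy Fields}\label{prelim}

\subsection*{Known facts}
We use the following results.
\begin{enumerate}
\item[(F1)] The germs in $\C$ that are algebraic over a Hausdorff field $F$ form a real closed Hausdorff field $F^{\operatorname{rc}}$ \cite[Lemma~2.1]{ADHs}.
\item[(F2)] If $H$ is a Hardy field and $\theta\in H$, $\theta>\R$, then $H\circ\theta^{\inv}$ is a Hardy field \cite[Section~2]{ADHs}.
\item[(F3)] Maximal, $\Ginf$-maximal, and $\Gom$-maximal Hardy fields are $H$-closed \cite{ADHt}.
\item[(F4)] No germ in $\C$ is an upper bound for a maximal Hardy field \cite[Section~2]{AD}.
\item[(F5)] For $g\in\Gi$ and eventually positive $\epsilon\in\C$ there is $g_1\in\Ginf$ such that $|(g-g_1)^{(n)}|\le\epsilon$ for all $n$ \cite[Section~1]{AD}.
\end{enumerate}
By (F1), $F\circ s\subseteq F$ implies $F^{\operatorname{rc}}\circ s\subseteq F^{\operatorname{rc}}$. If $H$ in (F2) is maximal, then so is $H\circ\theta^{\inv}$: a Hardy field $E\supseteq H\circ\theta^{\inv}$ contains $\theta^{\inv}$, so $E\circ\theta\supseteq H$ is a Hardy field. If $H$ is maximal in one of the three senses and $H\circ(x+1)\subseteq H$, then $H\subseteq H\circ(x-1)$, and so $H$ is shift-invariant.

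An $H$-closed Hardy field $H$ is real closed, contains $x$, and is closed under $\exp$ and integration. Every $A\ne0$ in $\R[\der]$ maps $H$ onto $H$. Indeed, for $g\in H$ and $f:=\ex^{x^2}(1+g^2)$ we have $g\prec f\prec f'\prec f''\prec\cdots$, so $A(Y)-g$ has opposite signs at $f$ and $-f$, and IVP applies.

\subsection*{Adjoining one germ at a time}
We shall prove that a germ is $H$-hardian by adjoining its derivatives successively, inside $\C$.

\begin{lemma}\label{adjoin}
Let $F$ be a real closed Hausdorff field and $y\in\C$. If $y-h$ is zero or a unit of $\C$ for each $h\in F$, then $y$ generates a Hausdorff field $F(y)$.
\end{lemma}
\begin{proof}
Assume $y\notin F$. A nonzero polynomial over $F$ is a product of an element of $F^\times$, factors $Y-h$, and factors $(Y-a)^2+b^2$ with $b\ne0$. The value at $y$ of each factor is a unit.
\end{proof}

\noindent
If $H$ is a Hardy field, $y\in\Gi$, and some Hausdorff field contains $H$ and all $y^{(n)}$, then $H(y,y',\dots)$ is a Hardy field, so $y$ is $H$-hardian.

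\begin{prop}\label{orbit}
Let $H$ be a real closed Hardy field and $s\in H$, with $s>x$ and $H\circ s\subseteq H$. Let $y\in\Gi$ satisfy $y-y\circ s\in H$. Suppose $b\in H$, $b>0$, is such that for each $k\in\N$ we have $y^{(k)}\prec b$ and
$$\lim_{n\to\infty}s_n'(t)^k\,b\big(s_n(t)\big)\ =\ 0\quad\text{for all sufficiently large }t.$$
Then $y$ is $H$-hardian.
\end{prop}
\begin{proof}
We construct real closed Hausdorff fields $H=F_0\subseteq F_1\subseteq\cdots$ with $F_k\circ s\subseteq F_k$ and $y^{(k)}\in F_{k+1}$. Given $F_k$, put $Td:=(s')^k\,(d\circ s)$ for $d\in\C$. By the chain rule, $(y\circ s)^{(k)}-Ty^{(k)}$ is an $H$-linear combination of the $y^{(j)}\circ s$ with $j<k$. Hence $y^{(k)}-Ty^{(k)}\in F_k$.

Let $h\in F_k$ and $d:=y^{(k)}-h$, so $q:=d-Td\in F_k$. If $|h|\ge b$, then $d$ is a unit. Otherwise $|d|\le2b$. For all large $t$ and all $n$ we have
$$d(t)\ =\ \sum_{j<n}s_j'(t)^k\,q\big(s_j(t)\big)\ +\ s_n'(t)^k\,d\big(s_n(t)\big),$$
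and the last term tends to $0$ as $n\to\infty$. Since $s'>0$ and the sign of $q$ is eventually constant, $d(t)$ has that sign for all large $t$. So $d$ is zero or a unit. Lemma~\ref{adjoin} gives a Hausdorff field $F_k(y^{(k)})$, which contains $y^{(k)}\circ s$. Let $F_{k+1}$ be its real closure.
\end{proof}

\section{Difference Equations and IVP}\label{summation}

\noindent
Proposition~\ref{orbit} handles $\Delta y=g$ when $g$ is small. For large $g$ we show that the periodic ambiguity in $y$ is invisible from the field. Note that $\Delta\Pol\subseteq\Pol$.

\subsection*{Large sums}
\emph{In this subsection $F\supseteq\R(x)$ is a shift-invariant real closed Hausdorff field.}

\begin{lemma}\label{estimates}
Let $d\in\C$.
\begin{enumerate}
\item[(i)] If $q:=\Delta d\in F\setminus\Pol$, then $d$ is a unit and $q\circ(x-1)\preceq d\preceq x\cdot q\circ(x-1)$.
\item[(ii)] Suppose $d$ lies in a Hausdorff field containing $\R$, and $\Delta d\preceq\epsilon/x^2$ where $\epsilon\in F$, $0<\epsilon\prec1$. Then $d-\lambda\preceq\epsilon$ for some $\lambda\in\R$.
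\end{enumerate}
\end{lemma}
\begin{proof}
Fix a large real $a$. For $t\ge a+1$ and $n=\lfloor t-a\rfloor$ we have
\begin{equation}\label{telescope}
d(t)\ =\ d(t-n)+\sum_{j=1}^n\Delta d(t-j),
\end{equation}
and $d(t-n)$ stays bounded. In (i) we may assume $q>0$. Then $q\to+\infty$, so the element $\Delta q$ of $F$ is positive. Hence the sum in \eqref{telescope} lies between $q(t-1)$ and $t\,q(t-1)$, which gives (i). In (ii), $d$ is bounded by \eqref{telescope}, so it has a limit $\lambda\in\R$. Then $\lambda-d(t)=\sum_{j\ge0}\Delta d(t+j)$. Since $\Delta\epsilon<0$, this sum is $O\big(\epsilon(t)\big)$.
\end{proof}

\begin{prop}\label{ostrowski}
Let $g\in F$, $g\notin\Delta F+\Pol$, and let $y\in\C$ satisfy $\Delta y=g$. Then $y$ generates a Hausdorff field $F(y)$, its real closure $E$ is shift-invariant, and
$$F\cap(\Delta E+\Pol)\ \subseteq\ \R g+\Delta F+\Pol.$$
\end{prop}
\begin{proof}
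For $h\in F$ we have $\Delta(y-h)\in F\setminus\Pol$. So by Lemma~\ref{estimates}(i), $y-h$ is a unit, and there is a positive $\rho_h\in F\setminus\Pol$ with
\begin{equation}\label{distance}
\rho_h\ \preceq\ y-h\ \preceq\ x\rho_h.
\end{equation}
Lemma~\ref{adjoin} yields $F(y)$. This field is shift-invariant, and hence so is $E$. Let $\sigma$ be the shift, viewed as an automorphism of the ordered field $E$. By \eqref{distance}, $y$ lies between two elements of $F$ and has infinite distance to each element of $F$. As $F$ is real closed, it follows that any subset of $E$ which is semialgebraic over $F$ and contains $y$ contains an interval $[a,b]$ with $a,b\in F$ and $a<y<b$.

Let $f\in F$, $z\in E$, and $|f-\Delta z|\le x^n$. Then $z=\phi(y)$ with $\phi\colon E\to E$ semialgebraic over $F$. The functions $\phi^\sigma:=\sigma\phi\sigma^{-1}$ and
$$\Phi(Y)\ :=\ \phi^\sigma(Y+g)-\phi(Y)$$
are also semialgebraic over $F$. Let a dot denote the derivative of such a function, taken in the real closed field $E$. From $\sigma y=y+g$ we get
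$$\Phi(y)\ =\ \Delta z,\qquad \dot\Phi(y)\ =\ \Delta\big(\dot\phi(y)\big).$$
Take $a<y<b$ with $a,b\in F$ such that on $[a,b]$ the functions $\phi$, $\Phi$ are continuously differentiable, $|\dot\Phi|$ is monotone, and $|\Phi-f|\le x^n$. Let $c\in\{a,b\}$ be the endpoint closer to $y$, and $\rho:=\rho_c$. On one of $[a,y]$, $[y,b]$ we have $|\dot\Phi|\ge|\dot\Phi(y)|$. The mean value theorem in $E$ then gives $|\dot\Phi(y)|\cdot|y-c|\le2x^n$, so $\Delta\big(\dot\phi(y)\big)\preceq x^n/\rho$. Lemma~\ref{estimates}(ii) with $\epsilon=x^{n+2}/\rho$ yields $\lambda\in\R$ such that
$$|\dot\phi(y)-\lambda|\ \le\ x^{n+3}/\rho.$$
This inequality for $\dot\phi$ persists on a subinterval of $[a,b]$ around $y$ with endpoints in $F$. Let $h$ be its endpoint on the side of $c$. Then $|y-h|\le|y-c|\preceq x\rho$, so
$$z-\phi(h)-\lambda(y-h)\ \preceq\ x^{n+4}.$$
Thus $z\in\lambda y+F+\Pol$, and therefore $f\in\lambda g+\Delta F+\Pol$.
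\end{proof}

\subsection*{Summation over $H$-closed Hardy fields}
\emph{In this subsection $H$ is a shift-invariant $H$-closed Hardy field and $g\in H$.}

\begin{lemma}\label{reduce}
\mbox{}
\begin{enumerate}
\item[(i)] If $g\in\Delta H+\Pol$, then $g-\Delta h\preceq x^{-3}$ for some $h\in H$.
\item[(ii)] If $A(g)\in\Delta H+\Pol$ for some $A\ne0$ in $\R[\der]$, then $g\in\Delta H+\Pol$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\in H$ and $q\preceq x^r$ with $r\in\frac12+\Z$. Then $q'\preceq x^{r-1}$. So for $h\in H$ with $h'=q$ we have $q-\Delta h\preceq x^{r-1}$. Repeating this step gives (i).

For (ii) we may assume that $A$ is monic and irreducible; let $z\in\Co$ be a zero of $A$. Since $A(H)=H$, we can subtract an element of $\Delta H$ from $g$ and arrange $p:=A(g)\in\Pol$. The equation $v'-zv=p$ has a polynomially bounded solution $v(t)=\int_a^t\ex^{z(t-r)}p(r)\,dr$, where $a$ is a large real number if $\Re z\le0$ and $a=+\infty$ otherwise. Put $g_0:=v$ if $z$ is real, and $g_0:=\Im v/\Im z$ if not. Then $g_0\in\Pol$ and $A(g-g_0)=0$. We are done if $g=g_0$ or $\Re z\le0$, so assume otherwise. If $z\notin\R$, then $g-g_0$ oscillates with exponentially growing amplitude, so $g$ changes sign infinitely often, which is impossible. Hence $z$ is real and positive, and $g-g_0\in\R\ex^{zx}\subseteq\Delta H$.
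\end{proof}

\begin{theorem}\label{sum}
The equation $\Delta y=g$ has an $H$-hardian solution. If $g\notin\Delta H+\Pol$, then all its solutions in $\Gi$ are $H$-hardian.
\end{theorem}
\begin{proof}
Suppose first that $g\in\Delta H+\Pol$. By Lemma~\ref{reduce}(i) we may assume $g\preceq x^{-3}$, and then $g^{(k)}\preceq x^{-3}$ for all $k$. So $y:=-\sum_n g\circ(x+n)$ is a solution in $\Gi$ with $y^{(k)}\preceq x^{-2}$ for all $k$. Now use Proposition~\ref{orbit} with $s=x+1$ and $b=1/x$.

Next, suppose $g\notin\Delta H+\Pol$. By (F5) we have $g=g_1+g_2$, where $g_2^{(k)}\preceq x^{-2}$ for all $k$, and $g_1$ is the germ of a smooth function on $\R$ that vanishes on a left half-line. Then
$$t\ \mapsto\ \sum_{n\ge1}g_1(t-n)-\sum_{n\ge0}g_2(t+n)$$
gives a solution in $\Gi$. Let $y\in\Gi$ be any solution. By Lemma~\ref{reduce}(ii), the germs $g,g',g'',\dots$ are $\R$-linearly independent modulo $\Delta H+\Pol$. Put $F_0:=H$. Suppose $F_n\supseteq H$ is a shift-invariant real closed Hausdorff field such that the $g^{(j)}$ with $j\ge n$ are linearly independent modulo $\Delta F_n+\Pol$. Since $\Delta y^{(n)}=g^{(n)}$, Proposition~\ref{ostrowski} yields the shift-invariant field $F_{n+1}:=F_n(y^{(n)})^{\operatorname{rc}}$, and shows that the $g^{(j)}$ with $j\ge n+1$ are linearly independent modulo $\Delta F_{n+1}+\Pol$. The Hausdorff field $\bigcup_nF_n$ contains $H$ and all derivatives of $y$, so $y$ is $H$-hardian.
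\end{proof}

\begin{cor}\label{summax}
If $H$ is maximal, then $\Delta H=H$. If $H$ is maximal, $\Ginf$-maximal, or $\Gom$-maximal, then $\ex^{x^2}-\Delta y\preceq x^{-3}$ for some $y\in H$.
\end{cor}
\begin{proof}
The first claim is immediate. By a theorem of Guichard~\cite{Gu}, every entire function has the form $f(z+1)-f(z)$ with $f$ entire. Taking real parts on $\R$ gives $f\in\Gom$ with $\Delta f=\ex^{x^2}$. If $\ex^{x^2}\notin\Delta H+\Pol$, then $f$ is $H$-hardian, so $f\in H$ in each of the three cases, a contradiction. Now apply Lemma~\ref{reduce}(i).
\end{proof}

\subsection*{Failure of IVP for difference polynomials}
For $c\in\Co$ the equation
\begin{equation}\label{dawson}
v'+(2x+c)v\ =\ 1
\end{equation}
has a unique solution $\widehat v_c\in\Co[[x^{-1}]]$. Every solution $v$ on a half-line has $\widehat v_c$ as its asymptotic expansion at $+\infty$. Indeed, the difference $d$ of $v$ and a long truncation of $\widehat v_c$ satisfies $(\ex^{x^2+cx}d)'=O(\ex^{x^2+cx}x^{-n})$, and so $d=O(x^{-n})$. Also, \eqref{dawson} has no solution in $\Co(x)$: such a solution could not have a pole, and polynomials are excluded by their degree.

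\begin{lemma}\label{independent}
The series $\widehat v_c$ $(c\in\Co)$ are algebraically independent over $\Co(x)$.
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_m$ be distinct, $a_j:=2x+c_j$, and $a:=(a_1,\dots,a_m)$. Extend $d/dx$ to a derivation $\delta$ of $\Co(x)[V_1,\dots,V_m]$ by $\delta V_j=1-a_jV_j$. Suppose $P=\sum_\beta p_\beta V^\beta\ne0$ vanishes at $(\widehat v_{c_1},\dots,\widehat v_{c_m})$. Choose $P$ so that its leading monomial $V^\alpha$ in the degree-lexicographic order is least, and $p_\alpha=1$. Then $\alpha\ne0$. The polynomial $\delta P+(\alpha\cdot a)P$ also vanishes at this point and involves only smaller monomials, so it is zero.

For $|\beta|=|\alpha|$ this gives $p_\beta'=\big((\beta-\alpha)\cdot a\big)p_\beta$, where $(\beta-\alpha)\cdot a\in\Co$. As $p_\beta$ is rational, $p_\beta=0$ unless this constant is zero. Take $j$ with $\alpha_j>0$. Then the coefficient of $V^\alpha V_l/V_j$ in $P$ is zero for all $l\ne j$. Hence the coefficient $p$ of $V^\alpha/V_j$ in $P$ satisfies $p'+a_jp=-\alpha_j$, and $-p/\alpha_j$ is a rational solution of \eqref{dawson}. This is a contradiction.
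\end{proof}

\noindent
The next result completes the proof of Theorem~C.

\begin{prop}\label{noivp}
There are a shift-invariant Hardy field $K\subseteq\Gom$ and $f,g\in K$ with $f>0$ and $\Delta(-f)<g<\Delta f$ such that $\Delta y=g$ has no $K$-hardian solution.
\end{prop}
\begin{proof}
Let $\omega:=2\pi$, and let $w$ be a real solution of $w''+\omega^2w=\ex^{x^2}$. For $k\in\Z$, put
$$w_k\ :=\ w\circ(x+k)+k\sin\omega x,\qquad v_k\ :=\ \ex^{-(x+k)^2}(w_k'+\imag\omega w_k).$$
Then $v_k$ and $\overline{v_k}$ satisfy \eqref{dawson} with $c=2k-\imag\omega$ and $c=2k+\imag\omega$, respectively. By Lemma~\ref{independent}, the value of a nonzero real polynomial at $x$ and the germs $\Re v_k$, $\Im v_k$ is asymptotic to $rx^j$ for some $r\in\R^\times$ and $j\in\Z$. Hence every nonzero element of the differential ring generated over $\R$ by these germs and $\ex^{x}$, $\ex^{x^2}$ is a unit of $\Gom$. Its fraction field is a Hardy field that contains all $w_k$.

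Put $g:=\Delta w+\sin\omega x$ and $g_k:=g\circ(x+k)$. Then $g_k=w_{k+1}-w_k$, so
$$K\ :=\ \R\big(x,\ \ex^x,\ \ex^{x^2},\ g_k,\ g_k'\ :\ k\in\Z\big)$$
is a shift-invariant Hardy field. For $f:=\ex^{2x^2}$ we have $g\prec\Delta f$. Suppose $y\in\Gi$ and $\Delta y=g$. Then $y=w+x\sin\omega x+p$ with $p$ of period $1$, so
$$y''+\omega^2y-\ex^{x^2}\ =\ 2\omega\cos\omega x+p''+\omega^2p.$$
The right side has period $1$, and its integral against $\cos\omega x$ over a period equals $\omega$. So it is periodic and not constant, and therefore lies in no Hardy field.
\end{proof}

\section{Averaged Sums and the Shift}\label{averages}

\noindent
Let $\omega\in\R^\times$ and $z:=(x-\imag\omega/2)^2$. The solution of $(\mathrm E_\omega)$ in $\T[\imag]$ is
$$\widehat u_\omega\ =\ \ex^{x^2}\widehat v_{-\imag\omega}\ =\ \frac{\ex^{x^2}}{2\sqrt\pi}\sum_n\Gamma\big(n+\tfrac12\big)\,z^{-n-1/2}.$$
It is unique because $y''+\omega^2y=0$ has no nonzero solution in $\T$. The Borel transform of the last series with respect to $z$ is $\xi^{-1/2}/(1-\xi)$. Passing the pole $\xi=1$ on either side in the Laplace integral gives the solutions of $(\mathrm E_\omega)$ that are $o(\ex^{x^2})$ as $x\to+\imag\infty$ and as $x\to-\imag\infty$. These are the functions $u_\omega^+$ and $u_\omega^-$ from the introduction. The germ of any solution of $(\mathrm E_\omega)$ extends to an entire function, so it has a value at $0$. We have
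\begin{equation}\label{lateral}
u_\omega^\pm(0)\ =\ \mp\imag\int_0^\infty\ex^{-r^2\pm\omega r}\,dr,\qquad u_\omega^-(0)-u_\omega^+(0)\ =\ \imag\sqrt\pi\,\ex^{\omega^2/4}.
\end{equation}
In particular, each solution equals $\mu u_\omega^+ +(1-\mu)u_\omega^-$ for a unique $\mu\in\Co$, which we call its \emph{weight}. \emph{In this section $k$ ranges over the nonzero integers.}

\subsection*{Solutions as Fourier coefficients}
A solution of $\Delta y=\ex^{x^2}$ ties together the infinitely many equations $(\mathrm E_{2\pi k})$.

\begin{lemma}\label{fourier}
Let $y\in\C[\imag]$ be such that $q:=\ex^{x^2}-\Delta y=O(x^{-2})$. For each $k$, let $v_k\in\Gi[\imag]$ satisfy $v_k'-2\pi\imag kv_k=y$, and let $U_k$ be a solution of $(\mathrm E_{2\pi k})$ such that $\Re(U_k-\Delta v_k)$ has a limit in $[-\infty,+\infty]$. Then $U_k(0)\to0$ as $|k|\to\infty$.
\end{lemma}
\begin{proof}
Fix $a>0$ and a continuous representative of $y$ on $[a,+\infty)$, and define $q$ on $[a,+\infty)$ by the formula above. For $\omega=2\pi k$ and $t\ge a$, put
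$$Q_k(t)\ :=\ \ex^{\imag\omega t}\int_t^{t+1}\ex^{-\imag\omega r}y(r)\,dr\ -\ \ex^{\imag\omega t}\int_t^\infty\ex^{-\imag\omega r}q(r)\,dr.$$
Since $\ex^{\imag\omega}=1$, the function $Q_k$ satisfies $(\mathrm E_\omega)$ on all of $[a,+\infty)$. So $U_k-Q_k=c\ex^{\imag\omega x}$ there, with $c\in\Co$. From $(\ex^{-\imag\omega x}v_k)'=\ex^{-\imag\omega x}y$ we see that the first term of $Q_k(t)$ is eventually $\Delta v_k(t)$. The second term tends to $0$. Hence $\Re(c\ex^{\imag\omega x})$ has a limit, which forces $c=0$. Therefore
$$U_k(0)\ =\ \ex^{-\imag\omega a}Q_k(a)-\int_0^a\ex^{r^2-\imag\omega r}\,dr.$$
As $a$ does not depend on $k$, this tends to $0$ by the Riemann--Lebesgue Lemma.
\end{proof}

\begin{theorem}\label{weights}
Let solutions $U_k$ of $(\mathrm E_{2\pi k})$ be obtained in one of the following ways.
\begin{enumerate}
\item[(i)] $D$ is a $\Co$-linear subspace of $\T[\imag]$ closed under differentiation and the shift. It contains a solution $Y$ of $\Delta Y=\ex^{x^2}$ and, for each $k$, a solution $V_k$ of $V'-2\pi\imag kV=Y$. The $\Co$-linear map $S\colon D\to\Gi[\imag]$ commutes with differentiation and the shift, $S(\ex^{x^2})=\ex^{x^2}$, and $U_k=S(\widehat u_{2\pi k})$.
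\item[(ii)] $H$ is a shift-invariant Hardy field that is maximal, $\Ginf$-maximal, or $\Gom$-maximal, and $U_k$ is the unique solution of $(\mathrm E_{2\pi k})$ in $H[\imag]$.
\end{enumerate}
Then the weight $\mu_k$ of $U_k$ satisfies
$$\mu_k\,=\,o\big(\!\ex^{-\pi^2k^2}\big)\ \text{ as }k\to+\infty,\qquad 1-\mu_k\,=\,o\big(\!\ex^{-\pi^2k^2}\big)\ \text{ as }k\to-\infty.$$
\end{theorem}
\begin{proof}
In case (i), $\Delta V_k$ solves $(\mathrm E_{2\pi k})$, so $\widehat u_{2\pi k}=\Delta V_k\in D$. Lemma~\ref{fourier} applies with $y=S(Y)$ and $v_k=S(V_k)$, since then $q=0$ and $U_k=\Delta v_k$.

In case (ii), let $\omega=2\pi k$ and $h\in H$. Take $w\in H$ with $w''+\omega^2w=h$. Then $v:=w'+\imag\omega w$ satisfies $v'-\imag\omega v=h$, and it is the only such element of $H[\imag]$, because $\ex^{\imag\omega x}\notin H[\imag]$. For $h=\ex^{x^2}$ this gives $U_k$. For $h=y$, with $y$ as in Corollary~\ref{summax}, it gives $v_k$. Since $\Re(U_k-\Delta v_k)\in H$, Lemma~\ref{fourier} applies again.

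So $U_k(0)\to0$ in both cases. By \eqref{lateral}, $u_\omega^-(0)\to0$ as $\omega\to+\infty$, and $u_\omega^+(0)\to0$ as $\omega\to-\infty$. The claim now follows from the second identity in \eqref{lateral}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The transseries
$$Y\ :=\ \sum_{n\ge1}\ex^{(x-n)^2}\ =\ \ex^{x^2}\sum_{n\ge1}\ex^{n^2}\ex^{-2nx},\qquad V_k\ :=\ \sum_{n\ge1}\widehat u_{2\pi k}\circ(x-n)$$
lie in $\ex^{x^2}\Co[[x^{-1},\ex^{-2x}]]$. So $D=\Tg[\imag]$ is as in Theorem~\ref{weights}(i). A map as in Theorem~A(i) fixes $\ex^{x^2}$, by $(\mathrm E_{2\pi})$. But a constant weight $\mu$ cannot tend both to $0$ and to $1$, which proves (i). In (ii), if $u_{2\pi k}\in H[\imag]$, then $\mu_k=\mu$. This fails for all large positive $k$ if $\mu\ne0$, and for all large negative $k$ if $\mu\ne1$.
\end{proof}

\noindent
In real terms: for $\mu=1/2$ the sum of the transseries solution of $y''+\omega^2y=\ex^{x^2}$ is $y_\omega:=\Im(u_\omega)/\omega$, and $u_\omega=y_\omega'+\imag\omega y_\omega$. So a Hardy field as in Theorem~\ref{weights}(ii) contains only finitely many of the germs $y_{2\pi k}$.

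\subsection*{A differentially algebraic example}
Giving weight to the wrong side can cause divergence for a single differential equation. For $a\in\R^\times$, the transseries solution of
$$u'-\imag\pi u\ =\ \frac{x^x}{1-a\ex^{-x}}$$
is $\sum_na^n\widehat w_n$, where $\widehat w_n$ solves $w'-\imag\pi w=x^x\ex^{-nx}$. The lateral sums of $\widehat w_n$ are
$$w_n^\pm(t)\ :=\ \ex^{\imag\pi t}\int_{-\infty\pm\imag0}^t\zeta^\zeta\ex^{-(n+\imag\pi)\zeta}\,d\zeta\qquad(t\ge0),$$
where the path follows the upper, respectively lower, edge of the negative axis.

\begin{prop}\label{termwise}
If $\mu\ne0$, then $\sum_na^n\big(\mu w_n^+(t)+(1-\mu)w_n^-(t)\big)$ diverges for every $t\ge0$.
\end{prop}
\begin{proof}
We have $w_n^+(0)=\int_0^\infty r^{-r}\ex^{nr}\,dr$, which grows faster than any geometric sequence. The integrand defining $w_n^-$ decays exponentially in the closed third quadrant, so we can turn its path onto the negative imaginary axis. This gives $|w_n^-(0)|\le\int_0^\infty\ex^{-3\pi r/2}\,dr$. The integral over $[0,t]$ is bounded in $n$ as well. Hence the terms of the series are unbounded.
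\end{proof}

\noindent
So a summation as conjectured in \cite{ADHn} cannot act termwise on this transseries, although the right side of the equation is a convergent geometric series. This is not a disproof of the conjecture, which does not state that the summation acts termwise.

\section{Changes of Variable and Analyticity}\label{analytic}

\noindent
\emph{In the next two lemmas $s$ lies in a Hardy field containing $x$, and $s\succ x^n$ for all $n$.} Then $s/x^2$ is eventually increasing. Fix an integer $a\ge2$ such that on $[a,+\infty)$ the function $s$ is continuous, $s(t)\ge t^2$, and $s(t)/t^2$ is increasing. By induction on $n$,
\begin{equation}\label{expanding}
s_n(t)\ \ge\ t+n,\qquad \frac{s_n(t)}{s_n(r)}\ \ge\ \Big(\frac tr\Big)^{2^n}\qquad(t\ge r\ge a).
\end{equation}
For $\lambda\in[1,2]$ and $t\ge a$ we put
$$f_\lambda(t)\ :=\ \sum_n\ex^{-\lambda s_n(t)}.$$
The series converges uniformly in $(\lambda,t)$.

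\begin{lemma}\label{forced}
Let $H\supseteq\R(x)$ be a real closed Hardy field closed under $\exp$, with $s\in H$ and $H\circ s\subseteq H$. Then each $f_\lambda$ is $H$-hardian.
\end{lemma}
\begin{proof}
Since $1/s\prec1$ we have $(1/s)'\prec1$, that is, $s'\prec s^2$. By induction, $s^{(j)}\preceq s^{j+1}$ for all $j$. Fix $k\ge1$ and put $M:=k+3$. Take $a_1\ge a$ such that on $[a_1,+\infty)$ the function $s$ is $k$ times continuously differentiable, $|s^{(j)}|\le s^{k+2}$ for $j\le k$, and $k!\,x^{kM}\le s$. We claim that on this half-line
$$|s_n^{(j)}|\ \le\ s_n^M\qquad(n\in\N,\ 1\le j\le k).$$
This is clear for $n=0$. By the chain rule, $s_{n+1}^{(j)}$ is a sum of at most $k!$ terms. Each is a product of some $s^{(i)}\circ s_n$ with $i\le k$ and at most $k$ derivatives of $s_n$ of order at most $k$. So the claim for $n$ gives $|s_{n+1}^{(j)}|\le k!\,s_{n+1}^{k+2}s_n^{kM}\le s_{n+1}^M$.

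After increasing $a_1$, it follows that $|(\ex^{-\lambda s_n})^{(j)}|\le\ex^{-2s_n/3}$ on $[a_1,+\infty)$ for all $n$ and $j\le k$. As $k$ was arbitrary, \eqref{expanding} gives $f_\lambda\in\Gi$, and $f_\lambda^{(k)}\prec b:=\ex^{-x/2}$ for all $k$. Also $(s_n')^k\,(b\circ s_n)\le s_n^{kM}\ex^{-s_n/2}\to0$ pointwise on $[a_1,+\infty)$. Since $f_\lambda-f_\lambda\circ s=\ex^{-\lambda x}\in H$, Proposition~\ref{orbit} applies.
\end{proof}

\noindent
We have no information about $s$ off the real axis, so we cannot locate complex singularities of $f_\lambda$. Instead we vary $\lambda$.

\begin{lemma}\label{nonanalytic}
There is $\lambda\in[1,2]$ with $f_\lambda\notin\Gom$.
\end{lemma}
\begin{proof}
Suppose not. For $m\ge a$ and an integer $r\ge1$, let $U_{m,r}$ be the set of complex numbers at distance less than $1/r$ from $[m,m+1]$. Let $\Lambda_{m,r}$ consist of the $\lambda\in[1,2]$ such that the restriction of $f_\lambda$ to $[m,m+1]$ has a holomorphic extension to $U_{m,r}$ bounded by $r$. These sets cover $[1,2]$, and they are closed by Montel's Theorem. By Baire's Theorem, some $\Lambda_{m,r}$ contains an interval $[\lambda,\lambda+\delta]$ with $\delta>0$. For $k\ge1$, put
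$$F_k\ :=\ \sum_{j=0}^k(-1)^j\binom kj f_{\lambda+j\delta/k}\ =\ \sum_{i\ge0}\ex^{-\lambda s_i}\big(1-\ex^{-\delta s_i/k}\big)^k.$$
The first expression shows that $F_k$ extends holomorphically from $[m,m+1]$ to $U_{m,r}$, with $|F_k|\le r2^k$. In the second expression all terms are positive.

Now let $k=k(n):=\lfloor s_n(m+1)\rfloor$, so $k\ge n+1$. The term $i=n$ gives
\begin{equation}\label{lower}
F_k(m+1)\ \ge\ \ex^{-2(k+1)}\big(1-\ex^{-\delta}\big)^k.
\end{equation}
Let $M_k$ be the maximum of $F_k$ on $J:=[m,m+\frac12]$. Estimating the terms with $i\le n$ by their second factor and the others by their first factor, we get
$$M_k\ \le\ k\big(\delta\,s_n(m+\tfrac12)/k\big)^k+2\ex^{-s_{n+1}(m)}.$$
We have $m+\frac12<m+1<s(m)$ and $s_{n+1}(m)=s_n\big(s(m)\big)$. So \eqref{expanding} gives $s_n(m+\frac12)/k\to0$ and $s_{n+1}(m)/k\to\infty$ as $n\to\infty$. Hence $M_k^{1/k}\to0$.

Let $\alpha>0$ be the harmonic measure of $J$ at the point $m+1$ of the domain $U_{m,r}\setminus J$. The Two-Constant Theorem \cite[Section~4.3]{Ra} gives
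$$F_k(m+1)\ \le\ M_k^{\alpha}\,(r2^k)^{1-\alpha}.$$
Thus $F_k(m+1)^{1/k}\to0$, which contradicts \eqref{lower}.
\end{proof}

\begin{cor}\label{nosum}
Let $H\supseteq\R$ be a shift-invariant Hardy field. Suppose $\theta\in H$, $\theta>\R$, satisfies $\theta\circ(x+1)\succ\theta^n$ for all $n$, and $\ex^{-\lambda\theta}\in\Delta H$ for all $\lambda\in[1,2]$. Then $H\not\subseteq\Gom$.
\end{cor}
\begin{proof}
The germ $s:=\theta\circ(x+1)\circ\theta^{\inv}$ lies in the Hardy field $H\circ\theta^{\inv}$, which contains $x$, and $s\succ x^n$ for all $n$. The corresponding $f_\lambda$ satisfy $\Delta(f_\lambda\circ\theta)=-\ex^{-\lambda\theta}$. Take $y\in H$ with $\Delta y=-\ex^{-\lambda\theta}$. Then $y-f_\lambda\circ\theta$ is periodic and has a limit, so it is constant. Hence $f_\lambda\in H\circ\theta^{\inv}$. If $H\subseteq\Gom$, then all $f_\lambda$ are analytic, contradicting Lemma~\ref{nonanalytic}.
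\end{proof}

\noindent
With $\theta=\exp\exp(x^2)$ we see that no shift-invariant analytic Hardy field $H\supseteq\R(x)$ is closed under $\exp$ and satisfies $\Delta H=H$. We can now prove the remaining result from the introduction.

\begin{proof}[Proof of Theorem~B]
We begin with the second claim. Let $\iota\colon\T\to\Gi$ be an embedding of differential rings over $\R$ that commutes with the shift. Then $H:=\iota(\T)$ is a shift-invariant Hardy field, and $\iota$ preserves the ordering since $\T$ is real closed. Let $\tau:=\exp\exp(x^2)\in\T$ and $\theta:=\iota(\tau)$. Then $\theta>\R$ and $\theta\circ(x+1)\succ\theta^n$ for all $n$. For $\lambda\in[1,2]$, the transmonomials $\exp\!\big({-\lambda}\,\tau\circ(x+n)\big)$ decrease strictly with $n$ and have the same exponential height. So their sum exists in $\T$, and $\Delta$ maps it to $-\ex^{-\lambda\tau}$. Comparing logarithmic derivatives gives $\iota(\ex^{-\lambda\tau})\in\R^\times\ex^{-\lambda\theta}$. Thus $\ex^{-\lambda\theta}\in\Delta H$, and $H\not\subseteq\Gom$ by Corollary~\ref{nosum}.

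Next, let $H$ be maximal and $H\circ s\subseteq H$, where $s\to+\infty$ and $s\ne x$. Then $s=x\circ s\in H$. The Hardy field $H\circ s^{\inv}$ contains $H$, so it equals $H$. Replacing $s$ by $s^{\inv}$ if necessary, we arrange $s>x$.

We claim that $\theta\circ s>\ex^\theta$ for some $\theta>\R$ in $H$. Suppose not. Fix a large $t_0$ and put $t_n:=s_n(t_0)$, so $t_n$ increases to $+\infty$. Let $\exp_n$ be the $n$th iterate of $\exp$. For each $\theta>\R$ in $H$ we have $\theta(t_{n+1})\le\exp\theta(t_n)$ for all large $n$, and hence $\theta(t_n)\le\exp_n(n)$ for all large $n$. As $\theta$ is eventually increasing, any increasing continuous function with value $\exp_{n+1}(n+1)$ at $t_n$ for all $n$ gives an upper bound for $H$. This contradicts (F4).

Take $\theta$ as in the claim. Then $H^*:=H\circ\theta^{\inv}$ is a maximal Hardy field, and $s^*:=\theta\circ s\circ\theta^{\inv}\in H^*$ satisfies $s^*>\ex^x$ and $H^*\circ s^*\subseteq H^*$. By Lemma~\ref{forced} and maximality, $H^*$ contains all the germs $f_\lambda$ associated to $s^*$. So $H^*\not\subseteq\Gom$ by Lemma~\ref{nonanalytic}. If $H$ were contained in $\Gom$, then $\theta^{\inv}$ would be analytic and $H^*$ would be contained in $\Gom$ too. Hence $H\not\subseteq\Gom$.
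\end{proof}

\noindent
Theorems~A(ii) and~B also apply to a maximal Hardy field whose germs $>\R$ are closed under compositional inversion. Such a field is closed under the shift, because $(f^{\inv}-1)^{\inv}=f\circ(x+1)$ and each of its elements is a difference of two germs $>\R$.

\end{document}
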